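\documentclass[preprint,english]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Maximal unfolding of phases and multicritical points in the anisotropic van Hemmen spin glass model with an arbitrary random field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a bimodal random field (RF), the spin-1 van Hemmen model with crystal field $D$ is known to have two spin glass (SG) phases and four mixed phases. We determine how far this unfolding can go for an arbitrary symmetric RF. Let $J$ be the random coupling, $J_0<J$ the ferromagnetic one, and $H_k=1+\frac12+\dots+\frac1k$. We prove that $n$ SG phases can coexist if and only if $T<J/H_{2n-1}$, and that a critical point of order $k+1$ can occur if and only if $T<J/H_k$. At fixed $D$, the largest number of coexisting SG phases is $\exp[(R(D)+o(1))/T]$ as $T\to0$. We compute $R(D)$ for every $D$; for $D>0$ it is a sawtooth function. Exponentially many mixed phases can also coexist, for every $D$ and every $0<J_0<J$.
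\end{abstract}

\maketitle

\section{Introduction}

A quenched random field (RF) can change both the order of a magnetic transition and the number of ordered phases. At mean field level the outcome depends on the field distribution. The Ising ferromagnet has a tricritical point for a bimodal RF \cite{Aharony} and a fourth-order point for a trimodal one \cite{KKK,SCN}. The Blume-Capel ferromagnet \cite{bc} has two ordered phases for a bimodal RF \cite{KK}. For a trimodal RF, Mukherjee and Sumedha \cite{MS} found four ordered ground states, up to three of which coexist, whereas a Gaussian RF gave no additional phase.

The van Hemmen model \cite{vh1,vh2} adds frustration to this problem and remains solvable without replicas. Its spin-1 version with a crystal field $D$ was studied in a uniform field by de Almeida and Moreira \cite{AM}. Magalhaes, Berger and Erichsen \cite{MBE} considered a bimodal RF. They found that the spin glass (SG) phase unfolds into two phases and, at $J_0=J/2$, the mixed phase into four, with many triple and multicritical points. They expected the mechanism to extend to other distributions and left open whether more complicated features exist.

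These studies treat one family of distributions at a time. Here we ask what is possible over all symmetric distributions. We find that the unfolding is unlimited, but that each additional phase requires a lower temperature, fixed exactly by a harmonic number (Theorem~\ref{T1}). For each fixed $D$ we obtain the exact exponential rate at which the largest number of coexisting SG phases grows as $T\to0$ (Theorem~\ref{T2}). The mixed phase also unfolds into exponentially many phases (Theorem~\ref{T3}). Theorems~\ref{T1} and \ref{T2} apply verbatim to the ordered phases of the RF Blume-Capel ferromagnet, where to our knowledge they are new as well.

Several of our tools have precedents. Ellis and Newman \cite{EN} obtained Curie-Weiss critical points of any order by matching moments of the single-spin measure, and Eisele and Ellis \cite{EE} produced many transitions by changing the interaction. In our problem the spins and the interaction are fixed. The link between Gauss-Legendre quadrature and rational approximation of the logarithm is classical, and its reading in terms of sums of sigmoids is discussed in Ref.~\cite{HT}. The convexity argument in the Appendix adapts an idea of Israel \cite{Israel}.

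Section 2 reduces the free energy to a function of one variable. Section 3 states the results and proves the upper bounds. Section 4 concludes, and the Appendix constructs the distributions that reach the bounds.

\section{Model}

The spins $S_i=0,\pm1$ have the Hamiltonian
\begin{equation}
\mathcal H=-\frac1N\sum_{i<j}\big[J_0+J(\xi_i\eta_j+\xi_j\eta_i)\big]S_iS_j-\sum_ih_iS_i+D\sum_iS_i^2 ,
\end{equation}
with $J>0$ and $J_0\ge0$. All disorder variables are independent, and $\xi_i,\eta_i=\pm1$ with equal probabilities. The fields $h_i$ follow any symmetric distribution $P$ with a finite first moment. The magnetization $m$ and the SG order parameter $q$ minimize \cite{vh2,MBE}
\begin{equation}
f(m,q)=\tfrac12J_0m^2+Jq^2-T\,\big\langle\ln\big[1+2e^{-\beta D}\cosh\beta K\big]\big\rangle_{\xi,\eta,h},
\label{free}
\end{equation}
where $\beta=1/T$ and $K=J_0m+J(\xi+\eta)q+h$. The derivation of Eq.~(\ref{free}) does not depend on the form of $P$, and we take it as our starting point.

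A \emph{phase} is a global minimizer of $f$, counted up to the signs of $m$ and $q$. It is paramagnetic (PM) if $m=q=0$, SG if $m=0\ne q$, and mixed if $mq\neq0$. Phases \emph{coexist} if they minimize $f$ for the same parameters. A \emph{critical point of order $k+1$} is a point where the PM phase is the only minimizer and $f(0,q)-f(0,0)$ starts with $q^{2k+2}$. Thus $k=2$ is a tricritical point.

Let $\mu$ be the distribution of $\beta h$, let $c=e^{\beta D}/2$, and define the even function $\Phi$ by $\Phi(0)=0$ and
\begin{equation}
\Phi'(y)=y-\beta J\int s(y+t)\,d\mu(t),\qquad s(y)=\frac{\sinh y}{\cosh y+c}.
\label{Phi}
\end{equation}
Put $a=\beta J_0m$, $b=2\beta Jq$ and $\kappa=J/J_0-1$. Averaging over $\xi$ and $\eta$ shows that $W=\beta^2J[f-f(0,0)]$ equals
\begin{equation}
W(a,b)=\tfrac12\kappa a^2+\tfrac12\Phi(a)+\tfrac14\Phi(b+a)+\tfrac14\Phi(b-a).
\label{W}
\end{equation}
For $J_0=0$ we set $a=0$. Since $W(0,b)=\Phi(b)/2$, every SG phase gives a pair $\pm b$ of global minimizers of $\Phi$. Up to normalization, $\Phi$ is the free energy of the RF Blume-Capel ferromagnet with coupling $J$. Because $|s|<1$, all minimizers of $W$ satisfy $|a|\le\beta J_0$ and $|b|\le\beta J$.

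The crystal field enters our bounds through the distance $\alpha$ from the real axis to the poles of $s$:
\begin{equation}
\alpha=\begin{cases}\arccos(-c),&D<T\ln2,\\ \pi,&D\ge T\ln2,\end{cases}
\qquad \lambda=\frac{\pi}{2\alpha}\in[\tfrac12,1).
\end{equation}

\begin{lemma}\label{Lrep}
There is a probability measure $\nu$ such that $s(y)=\int\tanh\lambda(y+t)\,d\nu(t)$.
\end{lemma}

\begin{proof}
If $c\ge1$, write $c=\cosh\theta$ with $\theta\ge0$. Then
\begin{equation}
s(y)=\tfrac12\tanh\tfrac{y+\theta}2+\tfrac12\tanh\tfrac{y-\theta}2 .
\label{split}
\end{equation}
If $c<1$, put $\gamma=\pi-\alpha$ and $\delta=2\alpha-\pi\in(0,\pi)$. Contour integration gives the Fourier transforms $\hat u(x)=\int e^{ixy}u(y)\,dy$ of $s'$, $(\tanh\lambda y)'$ and $\sin\delta/(\cosh y+\cos\delta)$ as
\begin{equation}
\frac{2\pi x\cosh\gamma x}{\sinh\pi x},\qquad
\frac{2\alpha x}{\sinh\alpha x},\qquad
\frac{2\pi\sinh\delta x}{\sinh\pi x},
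\label{FT}
\end{equation}
respectively. The ratio of the first two is $\lambda(1+\sinh\delta x/\sinh\pi x)$. By the third, this is the transform of a symmetric positive measure $\nu$, of mass $\lambda(1+\delta/\pi)=1$. The claimed identity therefore holds for the derivatives, and both of its sides are odd.
\end{proof}

\section{Results}

In the proofs we use units with $J=1$. The letter $C$ denotes positive constants that do not depend on $\beta$.

\subsection{Phase diagrams with $J_0=0$}
\subsubsection{Temperature $T>0$}

Let $H_k=\sum_{i=1}^k1/i$. We assign the \emph{rank} $k\ge1$ to each of the following situations:
\begin{enumerate}
\item[(i)] $k=2n-1$, and $n$ SG phases coexist;
\item[(ii)] $k=2n$, and $n$ SG phases coexist with the PM phase;
\item[(iii)] there is a critical point of order $k+1$.
\end{enumerate}

\begin{theorem}\label{T1}
(a) For every $P$ and $D$, a situation of rank $k$ requires
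\begin{equation}
T\le\frac{\pi J}{2\alpha H_k},
\label{bound}
\end{equation}
with strict inequality in cases (i) and (ii). In particular $T<J/H_k$, and $T\le J/(2H_k)$ if $D\ge T\ln2$.

(b) If $T<J/H_k$, each situation of rank $k$ occurs, with a finitely supported $P$, for every sufficiently negative $D$. If $T<J/(2H_k)$, the same holds at $D=T\ln2$.

(c) Let $k=2n-1\ge3$ in (b), and let $h_0$ be a common scale factor of the fields. One can choose $P$ so that $n$ SG phases occupy open regions of the $T$ vs $h_0$ diagram. As $h_0$ increases at the given $T$, the system passes through all of them by first order transitions.
\end{theorem}

Table~\ref{Tab1} lists the first thresholds. Two of them are familiar. The tricritical temperatures $2J/3$ of the bimodal Ising model \cite{Aharony} and $J/3$ of the pure Blume-Capel model cannot be exceeded by any RF, in the respective ranges of $D$. Likewise, a first order line between two SG phases always lies below $6J/11$.

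\begin{table}[ht]
\centering
\caption{Sharp temperature thresholds over all symmetric RF distributions.}
\label{Tab1}
\vspace{0.2cm}
\begin{tabular}{c|llcc}
$k$ & Coexistence & Critical point & Any $D$ & $D\ge T\ln2$\\ \hline
1 & one SG & ordinary & $J$ & $J/2$\\
2 & one SG and PM & tricritical & $2J/3$ & $J/3$\\
3 & two SG & fourth order & $6J/11$ & $3J/11$\\
4 & two SG and PM & fifth order & $12J/25$ & $6J/25$\\
5 & three SG & sixth order & $60J/137$ & $30J/137$
\end{tabular}
\end{table}

The proof uses an identity for the Legendre polynomials $P_k$:
\begin{equation}
\frac12\int_{-1}^1\frac{1-P_k(u)^2}{1-u^2}\,du=H_k .
\label{Leg}
\end{equation}
To check it, combine $(1-u^2)P_k'=k(P_{k-1}-uP_k)$ with $(1-u^2)P_{k-1}'=k(uP_{k-1}-P_k)$. This gives
\[
\frac{P_{k-1}^2-P_k^2}{1-u^2}=\frac{(P_k')^2-(P_{k-1}')^2}{k^2}.
\]
Since $\int_{-1}^1(P_k')^2du=k(k+1)$, the left side of Eq.~(\ref{Leg}) increases by $1/k$ from $k-1$ to $k$. It vanishes for $k=0$.

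\begin{lemma}\label{Lharm}
Let $\sigma$ be a positive measure on $\mathbb R$ of finite mass $M$, and let $Y_*\in\mathbb R$. Suppose that $Y-Y_*-\int\tanh(Y+t)\,d\sigma(t)$ has real zeros $Y_0,\dots,Y_{2k}$, counted with multiplicity. Then $M\ge H_k$, and the inequality is strict unless all the $Y_i$ coincide.
\end{lemma}

\begin{proof}
After a translation we may assume $\sum_iY_i=0$. Put $z=e^{2Y}$, $z_i=e^{2Y_i}$ and $\tau=e^{-2t}$, so that $\prod_iz_i=1$ and
\[
\tanh(Y+t)=1-\frac{2\tau}{z+\tau},\qquad
Y=\frac12\int_0^\infty\Big(\frac1{1+\tau}-\frac1{z+\tau}\Big)d\tau .
\]
The divided differences of our function at $z_0,\dots,z_j$ vanish. For $1\le j\le2k$ this says
\[
\int\frac{\tau\,d\sigma}{\prod_{i=0}^j(\tau+z_i)}=\frac14\int_0^\infty\frac{d\tau}{\prod_{i=0}^j(\tau+z_i)} .
\]
Let $\Omega(\tau)=\prod_{i=0}^{2k}(\tau+z_i)$. Taking linear combinations, we obtain
\begin{equation}
\int r\,d\sigma=\frac14\int_0^\infty r(\tau)\,\frac{d\tau}\tau
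\label{quad}
\end{equation}
for every $r=\tau p(\tau)/\Omega(\tau)$ with $p$ a polynomial of degree at most $2k-1$. Choose
\[
r(\tau)=1-\frac{(1+\tau)^{2k+1}P_k(u)^2}{\Omega(\tau)},\qquad u=\frac{\tau-1}{\tau+1}.
\]
In this fraction both numerator and denominator are monic polynomials of degree $2k+1$ with constant term 1. Hence $r$ has the required form, and clearly $r\le1$.

The function $x\mapsto\ln(\tau+e^x)$ is strictly convex. Therefore $\Omega(\tau)\ge(1+\tau)^{2k+1}$, strictly unless all $z_i=1$, and so $r\ge1-P_k(u)^2$. Since $d\tau/\tau=2\,du/(1-u^2)$, Eqs.~(\ref{quad}) and (\ref{Leg}) give $M\ge\int r\,d\sigma\ge H_k$, with the stated strictness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
In cases (i) and (ii), $\Phi$ has at least $k+1$ minima, so $\Phi'$ has at least $2k+1$ distinct zeros. In case (iii), $\Phi'$ has a zero of multiplicity $2k+1$. By Lemma~\ref{Lrep}, $\lambda\Phi'$ has the form required in Lemma~\ref{Lharm}, with $Y=\lambda y$ and $M=\lambda\beta$. Hence $\lambda\beta\ge H_k$, strictly in cases (i) and (ii).
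\end{proof}

Parts (b) and (c) are proved in Section~\ref{A1}.

Strong unfolding needs many field values. If $h$ takes $\ell$ values, then $\Phi''$ is a nonzero rational function of $e^y$ of degree at most $4\ell$. Coexistence of $n$ SG phases gives it at least $4n-2$ real zeros, so $n\le\ell$. Thus no choice of $T$, $D$ and $h_0$ makes three SG phases coexist in the bimodal model of Ref.~\cite{MBE}.

\subsubsection{Temperature $T\to0$}

Theorem~\ref{T1} optimizes over the crystal field. We now keep it fixed. Let $n_{\rm SG}(T,D)$ be the largest number of coexisting SG phases over all symmetric $P$.

\begin{theorem}\label{T2}
For every real $D$,
\begin{equation}
\lim_{T\to0}T\ln n_{\rm SG}(T,D)=R(D)=
\begin{cases}
J,&D<0,\\[2pt]
3J/4,&D=0,\\[2pt]
J/4+jD/2,&D>0,
\end{cases}
\end{equation}
where $j\ge0$ is the integer with $2jD<J\le2(j+1)D$.
\end{theorem}

For $D\ge J/2$ the rate is $J/4$. Below $J/2$ it is a sawtooth that approaches $J/2$ just to the left of each point $D=J/2,J/4,J/6,\dots$ and drops there. The teeth come from Eq.~(\ref{split}). At low temperature each field value produces two peaks in the local susceptibility, a distance $2D$ apart. Many phases require a nearly constant susceptibility over a long interval, which has to be tiled with such pairs.

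\begin{proof}[Proof of the upper bound]
For $D\le0$, Theorem~\ref{T1}(a) and $H_{2n-1}>\ln n$ give $T\ln n_{\rm SG}<\lambda$. Here $\lambda\to1$ if $D<0$, and $\lambda=3/4$ if $D=0$.

Let $D>0$, so that $\theta=\beta D-O(e^{-2\theta})$ for large $\beta$. By Eq.~(\ref{split}),
\begin{equation}
1-\Phi''(y)=G(y+\theta)+G(y-\theta),\qquad G(y)=\frac\beta4\int\sech^2\frac{y+t}2\,d\mu(t).
\label{G}
\end{equation}
The function $G$ is even and positive, with $\int G=\beta$ and $|G'|\le G$. Suppose that $n\ge e^{\beta R'}$ SG phases coexist along a sequence $\beta\to\infty$, where $R'>R(D)$. Choose $\alpha'<\pi$ and $L$ with $2R(D)<L<2R'\alpha'/\pi$.

\emph{Step 1: $\Phi''$ is very small on a long interval.} By Rolle's theorem, $\Phi''$ has at least $n$ zeros in $(0,\beta)$. So $n_0\ge n/(\beta+1)$ of them, say $y_1,\dots,y_{n_0}$, lie within $1/2$ of some $y_0\ge0$. In the strip $|\im y|<\alpha'$ the function $\Phi''$ is analytic and bounded by $C\beta$. The same bound holds after dividing it by the Blaschke factors $\tanh[\pi(y-y_i)/(4\alpha')]$. Since $\tanh x\le\exp(-e^{-2x})$ for $x\ge0$, we get for real $y$
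\[
|\Phi''(y)|\le C\beta\exp\Big[-n_0\,e^{-\pi(|y-y_0|+1/2)/(2\alpha')}\Big].
\]
For some $\epsilon>0$ and large $\beta$, this is at most $\varepsilon:=\exp(-e^{\epsilon\beta})$ on $|y-y_0|\le\beta L$. By symmetry the same holds on $|y+y_0|\le\beta L$. These two intervals must overlap, because $1-\Phi''$ is positive with integral $2\beta$, while $L>1/2$. Consequently
\begin{equation}
|G(y+\theta)+G(y-\theta)-1|\le\varepsilon\qquad\text{for }|y|\le\beta L .
\label{flat}
\end{equation}

\emph{Step 2: the case $1<2(j+1)D$.} Now $2jD<2R(D)<(2j+1)D$, so we may decrease $L$ until $2R(D)<L<(2j+1)D$. Then $d=\beta L-2j\theta$ lies in $(0,\theta)$. The sum $\sum_{i\in\mathbb Z}G(y+\theta+2i\theta)$ has period $2\theta$, and its integral over a period is $\beta$.

The set $y+2\theta\mathbb Z$ has at least $2j$ points in $[-\beta L,\beta L]$, and $2j+1$ points if $|y|\le d$. Apply Eq.~(\ref{flat}) at every second one of them. The sum is then at least $j(1-\varepsilon)$ everywhere, and at least $(j+1)(1-\varepsilon)$ for $|y|\le d$. Hence
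\[
\beta\ge(2j\theta+2d)(1-\varepsilon)=(2\beta L-2j\theta)(1-\varepsilon).
\]
In the limit, $L\le1/2+jD=2R(D)$, a contradiction.

\emph{Step 3: the case $1=2(j+1)D$.} Now $\beta L>(2j+1)\theta$. Integrate Eq.~(\ref{flat}) over $|y-2i\theta|\le\theta$ for $i=-j,-j+2,\dots,j$. This shows that the integral of $G$ over $|y|\le(2j+2)\theta$ is at least $(2j+2)\theta(1-\varepsilon)=\beta-O(e^{-2\theta})$.

On the other hand, Eq.~(\ref{flat}) at $y=0,2\theta,\dots,2j\theta$ and the evenness of $G$ give $G((2j+1)\theta)=1/2+O(\varepsilon)$. Since $|G'|\le G$, the integral of $G$ over $y>(2j+2)\theta$ is at least $e^{-\theta}/3$. Together these contradict $\int G=\beta$.
\end{proof}

The matching lower bound is proved in Section~\ref{A2}.

\subsection{Phase diagrams with $J_0\ne0$}

A ferromagnetic coupling allows mixed phases. Let $n_{\rm M}(T,D)$ be the supremum, over symmetric $P$, of the number of coexisting mixed phases.

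\begin{theorem}\label{T3}
(a) For $0<J_0<J$, Theorems~\ref{T1} and \ref{T2} hold without change.

(b) For $0<J_0<J$ and every real $D$,
\begin{equation}
\liminf_{T\to0}T\ln n_{\rm M}(T,D)\ge\frac{R(D)}4\ge\frac J{16}.
\end{equation}
If $D\le0$ or $D\ge J/2$, the bound improves to $R(D)/2$.

(c) For $J_0=J>T$, the largest number of coexisting mixed phases, over all $P$ and $D$, is exactly $n(n-1)/2$. Here $n$ is the largest integer with $T<J/H_{2n-1}$.

(d) For $J_0>J$, every phase has $q=0$.
\end{theorem}

\begin{proof}
The upper bounds in (a) used only that SG phases minimize $\Phi$, which is true for every $J_0$. The constructions for (a) and (b) are in the Appendix.

For (c), $\kappa=0$. By Eq.~(\ref{W}), $(a,b)$ is then a minimizer exactly when $a$, $a+b$ and $a-b$ all minimize $\Phi$. A mixed phase with $a,b>0$ is determined by the pair $a<a+b$ of positive minimizers. By Theorem~\ref{T1}(a) there are at most $n(n-1)/2$ such pairs. In Section~\ref{A1} the minimizers can be placed at $\pm\delta,\pm3\delta,\dots,\pm(2n-1)\delta$ for small $\delta$, and then every pair gives a phase.

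For (d), $\kappa<0$. Put $\Psi(y)=\Phi(y)+\kappa y^2/2$. Then
\[
W=\tfrac12\Psi(a)+\tfrac14\Psi(b+a)+\tfrac14\Psi(b-a)+\tfrac14|\kappa|b^2 .
\]
This exceeds $\min\Psi=\min_aW(a,0)$ whenever $b\ne0$.
\end{proof}

\section{Conclusions}

The two SG phases and four mixed phases of Ref.~\cite{MBE} are the beginning of an unbounded family. For every crystal field and every $0<J_0<J$, including the value $J_0=J/2$ studied there, a suitable RF makes exponentially many phases of either kind coexist at low temperature. The number of phases depends on the distribution, but the limits on the SG phases do not. They are the thresholds $J/H_k$ and the rate $R(D)$, and both are sharp.

The crystal field plays an unexpected role. In the bimodal model a positive $D$ is what splits the SG phase. Over all distributions, however, it lowers the maximal rate from $J$ to between $J/4$ and $J/2$, because it forces the susceptibility peaks to come in pairs.

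Our results concern the infinite-range model, and the extremal distributions are tuned to the temperature. For mixed phases with $0<J_0<J$ we have proved only a lower bound. Their exact growth rate remains open.

\section{Appendix}

We construct the measure $\sigma=\beta\mu$, which must be symmetric and of mass $\beta$. Any missing mass can be split equally between two points $\pm\Lambda$. As $\Lambda\to\infty$, the contribution of this \emph{distant pair} to $\Phi$ tends to zero, with its derivatives, uniformly on bounded subsets of $|\im y|\le1$.

\subsection{Proof of Theorem~\ref{T1}(b,c) for $0\le J_0<J$}\label{A1}

\emph{The reference measure.} Start from $c=0$ or $c=1$, where $s(y)=\tanh\lambda y$ with $\lambda=1$ or $1/2$. The hypothesis is $\beta>H_k/\lambda$.

Let $u_i$ and $w_i$ be the nodes and weights of the $\ell$-point Gauss-Legendre rule on $[-1,1]$. The rule is exact up to degree $2\ell-1$, and its error is a positive multiple of the $2\ell$-th derivative at some point \cite{DR}. Let $\sigma_\ell$ have mass $w_i/[2\lambda(1-u_i^2)]$ at the point $t_i$ with $\tanh\lambda t_i=u_i$. Applying the rule to the polynomial in Eq.~(\ref{Leg}) shows that $\sigma_\ell$ has mass $H_\ell/\lambda$.

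With $v=\tanh\lambda y$ we have $\tanh\lambda(y+t_i)=u_i+(1-u_i^2)v/(1+u_iv)$. Therefore
\begin{equation}
y-\int s(y+t)\,d\sigma_\ell(t)=\frac1{2\lambda}\sum_{p\ge0}v^{2p+1}\Big[\int_{-1}^1u^{2p}du-\sum_iw_iu_i^{2p}\Big].
\end{equation}
The bracket vanishes for $p<\ell$, is positive for $p=\ell$, and is nonnegative for $p>\ell$. As a check, $\sigma_3$ gives the trimodal distribution with central weight $8/33$, the known fourth-order value \cite{KKK,SCN}.

Put $\sigma^\circ=(1-\epsilon)\sigma_k+\epsilon\sigma_{2k}$, with $\epsilon>0$ so small that the mass is below $\beta$. The corresponding function $\Phi^\circ$ has $\Phi^\circ(y)/y^{2k+2}>0$ for all real $y$, including the limit at $y=0$. Also, $\sigma^\circ$ has atoms at $k$ distinct positive points $t_1,\dots,t_k$.

\emph{Placing the minima.} Change the weights of the pairs $\pm t_1,\dots,\pm t_k$ by $x_1,\dots,x_k$, and complete the mass with a distant pair. In the first case, also replace $c=0$ by a small $c>0$. Write $\Phi(y)=\varphi(y^2)$. The function $\varphi$ is analytic near $[0,\beta^2]$ and depends continuously on all these parameters.

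Given small $r_0,\dots,r_k\ge0$, impose that the divided differences $\varphi[r_0,\dots,r_p]$ vanish for $p=1,\dots,k$. This is a linear system for $x$. In the limit where all $r_p=0$, $\Lambda=\infty$ and $c$ has its starting value, it is solved by $x=0$.

The limiting system is nonsingular. Indeed, with $u_i=\tanh\lambda t_i$, the pair $\pm t_i$ contributes to $\Phi'$ a multiple of $\sum_p(1-u_i^2)u_i^{2p}v^{2p+1}$. After a triangular change of basis the matrix is thus of Vandermonde type in the distinct numbers $u_i^2$. Near the limit there is therefore a small solution $x$, and all weights stay positive. For this solution,
\begin{equation}
\varphi(r)-\varphi(r_0)=U(r)\prod_{p=0}^k(r-r_p),\qquad U(r)=\varphi[r_0,\dots,r_k,r].
\end{equation}
The factor $U$ is uniformly close to $\Phi^\circ(\sqrt r)/r^{k+1}$, so it is positive on $[0,\beta^2]$.

For case (i), take $n$ distinct positive nodes, each twice. For case (ii), add the node $0$ once. For case (iii), take all nodes equal to $0$. The global minimizers of $\Phi$ are then exactly the points $\pm\sqrt{r_p}$, and they are nondegenerate in cases (i) and (ii).

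If $0<J_0<J$, the function $W$ built from $\Phi^\circ$ has its only minimum at the origin, where $\partial_a^2W=\kappa>0$. After a small perturbation, all minimizers lie in a small square in which $W$ is even and strictly convex in $a$. They therefore have $a=0$. This proves (b).

\emph{The $T$ vs $h_0$ diagram.} In case (i), let $y_1<\dots<y_n$ be the positive minimizers. Multiply all fields by $e^\tau$. At $\tau=0$,
\[
\partial_\tau\Phi(y)=-\tfrac12y^2\int t\,s''(t)\,d\sigma(t)+O(y^4).
\]
For the reference model $-t\,s''(t)>0$ when $t\ne0$, and the distant pair contributes $o(1)$. Close to the limit, the numbers $d_i=\partial_\tau\Phi(y_i)$ are therefore strictly increasing in $i$.

Fix all parameters except $x$. The same linear system lets us change $x$ by $O(\varepsilon)$ so that $\Phi'(y_i)=0$ and $\Phi(y_i)=\text{const}+\varepsilon d_i^2$. For $\tau=O(\varepsilon)$, the $n$ local minima then have the values $\text{const}+\varepsilon d_i^2+\tau d_i+O(\varepsilon^2)$, with a constant common to all of them. At $\tau=-2\varepsilon d_p$ the lowest one is $i=p$, by a margin of order $\varepsilon$. By continuity each minimum is the only phase on an open set of $(T,h_0)$. The minima remain separated, so $q$ jumps when one replaces another. This proves (c).

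\subsection{Lower bounds in Theorems~\ref{T2} and \ref{T3}}\label{A2}

Fix $D$ and $0\le J_0<J$, and let $\beta$ be large. We first build a model whose free energy is almost minimal along a segment. A very small perturbation then splits the segment into many exact minima. Additive constants in $\Phi$ and $W$ are ignored.

Let $\Sigma$ be the strip $|\im y|\le\alpha$. For $D\le0$, put $\theta=0$ and $u^\sharp=u$. For $D>0$, put $u^\sharp(y)=u(y+\theta)+u(y-\theta)$.

\begin{lemma}\label{Ladm}
Let $\Gamma$ be even, real on $\mathbb R$, and analytic and exponentially decaying in a strip slightly wider than $\Sigma$. If $\re\Gamma\ge0$ on $\Sigma$, then $\Gamma^\sharp(y)=\int s'(y+t)\,d\sigma(t)$ for a symmetric positive measure $\sigma$ of mass $\frac12\int\Gamma^\sharp$, with a finite first moment.
\end{lemma}

\begin{proof}
For $c\le1$, Eq.~(\ref{FT}) shows that $\Gamma=s'*\sigma$ is solved by
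\[
2\pi\hat\sigma(x)=\hat\Gamma(x)\frac{\sinh\alpha x}x+\hat\Gamma(x)\cosh\alpha x\;\frac{\tanh\gamma x}x,\qquad\gamma=\pi-\alpha .
\]
The first term is the transform of $\int_0^\alpha\re\Gamma(t+iv)\,dv$. The second vanishes if $\gamma=0$. Otherwise it is the transform of the convolution of $\re\Gamma(t+i\alpha)$ with $\pi^{-1}\ln\coth(\pi|t|/4\gamma)$. All these functions are nonnegative and decay exponentially, and $x=0$ gives the mass. For $D>0$, apply this result with $c=1$, use Eq.~(\ref{split}), and double the measure.
\end{proof}

\emph{A flat free energy.} Let $\lambda_0=\lim_{T\to0}\lambda$, which is $1$, $3/4$ or $1/2$. Let $L_0=1$ for $D\le0$ and $L_0=1/2+jD$ for $D>0$, so that $R(D)=\lambda_0L_0$. Fix $\omega<\lambda_0$ and $L<L_0$, each close to its upper limit, and define
\[
w(y)=\tanh\frac{\omega y}2,\qquad V=1-w^{2M},\qquad M=\big\lceil e^{\omega(\theta+\beta L)}\big\rceil .
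\]
On $\Sigma$, $|1-w^2|$ is comparable to $e^{-\omega|\re y|}$, and
\[
1-|w|^2=\cos(\omega\im y)\,|1-w^2|\ge|1-w^2|/C .
\]
Writing $V=(1-w^2)\sum_{i<M}w^{2i}$, we obtain on $\Sigma$
\begin{gather}
\re V\ge1-|w|^{2M}\ge\max\{|V|,|1-w^2|\}/C,\label{V1}\\
|1-V|\le e^{-Z/C},\qquad|V|\le CZ,\qquad Z=e^{\omega(\theta+\beta L-|\re y|)} .\label{V2}
\end{gather}

For $D\le0$ take $\Gamma_0=V$. Its mass $\frac12\int\Gamma_0^\sharp=\beta L+O(1)$ is less than $\beta$.

For $D>0$, consider the square wave of period 4 that equals 1 where $x$ is within distance 1 of $2(j+1)+4\mathbb Z$, and 0 elsewhere. Let $\chi$ be one of its Fej\'er means, contracted slightly towards $1/2$. Then $\chi$ is an even trigonometric polynomial with $0<\chi<1$ and $\chi(x+1)+\chi(x-1)=1$. Take $\Gamma_0(y)=\chi(y/\theta)V(y)$.

The square wave, evaluated at $y/\theta$, has integral $2\beta L-2j\theta$ over $|y|\le\theta+\beta L$, because $2jD<L<(2j+1)D$. Since $2L-2jD<1$, Eq.~(\ref{V2}) shows that the mass $\int\Gamma_0$ is less than $\beta$ if $\chi$ is close enough to the square wave in $L^1$. We fix such a $\chi$, independently of $\beta$. On $\Sigma$ we have $\chi(y/\theta)=\chi(\re y/\theta)+O(1/\beta)$.

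In both cases Eq.~(\ref{V1}) gives $\re\Gamma_0\ge|1-w^2|/C$ on $\Sigma$. Let $\Phi_0$ be the even function with $\Phi_0(0)=0$ and $\Phi_0''=1-\Gamma_0^\sharp$. For real $y$,
\begin{equation}
0\le\Phi_0''(y)\le\exp\big[-e^{\omega(\beta L-|y|)}/C\big].
\label{Phi0}
\end{equation}

\emph{The segment for SG phases.} Put $\Gamma_1=\Gamma_0$ and $\Phi_1=\Phi_0$, and let $W_1$ be given by Eq.~(\ref{W}). Let $I$ be the segment $a=0$, $1\le b\le2$. By Eq.~(\ref{Phi0}), for every fixed $\rho<\omega L$,
\begin{equation}
W_1\le\min W_1+\varepsilon\ \text{ on }I,\qquad\varepsilon=\exp(-e^{\beta\rho}).
\label{seg}
\end{equation}

\emph{The segment for mixed phases.} Here $0<J_0<J$, so $\kappa>0$. We add to $\Phi_0$ a bump that favors $a\ne0$. Smoothing $(1-|x|)_+^2/8$ on a small scale gives a smooth, even, compactly supported function $B_0\ge0$ with $B_0''\le1/4$ and $B_0''(0)<-2\kappa-1$. Let $B$ be the convolution of $l^2B_0(y/l)$ with the probability density proportional to $\exp(-\cosh\omega y)$.

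This density decays double exponentially in $\Sigma$ and has integral 1 along each horizontal line there. Hence $B''(y)=B_0''(\re y/l)+O(1/l)$ on $\Sigma$. For a large fixed $l$, the function $B$ is independent of $\beta$ and positive on $\mathbb R$, with $B''(0)<-2\kappa$. On $\Sigma$ it satisfies
\[
\re B''\le\tfrac13,\qquad|B|+|B''|\le C\exp\big(-e^{\omega|\re y|}/C\big).
\]
Put
\[
\Gamma_1(y)=\Gamma_0(y)-\tfrac12\big[B''(y-\theta)+B''(y+\theta)\big].
\]
The mass is unchanged, and the bound $\re\Gamma_1\ge|1-w^2|/C$ still holds. Indeed, within distance $\sqrt\beta$ of $\pm\theta$, we subtract a term with real part at most $1/3$ from $1+o(1)$ if $D\le0$, and at most $1/6+o(1)$ from $1/2+o(1)$ if $D>0$. Elsewhere the subtracted term is $o(|1-w^2|)$.

The corresponding function is $\Phi_1=\Phi_0+B$, with the additional term $\frac12[B(y-2\theta)+B(y+2\theta)]$ if $D>0$. Thus $\Phi_1\ge B>0$, and $\Phi_1\to B$ locally uniformly. Let $a_*\ge0$ minimize $\kappa a^2+\Phi_1(a)$. It stays bounded as $\beta\to\infty$, and $W_1\ge\frac12[\kappa a_*^2+\Phi_1(a_*)]$ everywhere.

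For $D\le0$ or $D\ge1/2$, take $y_*=L/2$ and $\Delta=L/2$. Otherwise, choose $y_*\in(0,L)$ at distance at least $\Delta=L/4$ from each of $0$, $2D$ and $L$. Let $I$ be the segment $a=a_*$, $\beta y_*\le b\le\beta y_*+1$. The bounds on $\Phi_0$ and $B$ at $b\pm a_*$ give Eq.~(\ref{seg}) for every fixed $\rho<\omega\Delta$. Moreover,
\begin{equation}
\min W_1\to\tfrac12\min_a[\kappa a^2+B(a)],\quad
W_1(0,b)\ge\tfrac12B(0),\quad
W_1(a,0)\ge\tfrac12\kappa a^2+B(a).
\label{gap}
\end{equation}
Because $B''(0)<-2\kappa$ and $B>0$, on both axes $W_1$ exceeds its minimum by a margin independent of $\beta$.

\emph{Splitting the segment.} The rest of the argument covers both cases. Let $X$ be the square $|a|,|b|\le\beta$, or its line $a=0$ if $J_0=0$. Complete the mass with a distant pair that changes $\Phi_1$ and $\Phi_1''$ by less than $\varepsilon$ on $[-2\beta,2\beta]$, and include it in $W_1$. Then $W_1\le\min_XW_1+3\varepsilon$ on $I$.

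Fix $0<\rho'<\rho$ and put $n=\lfloor e^{\beta\rho'}\rfloor$. Consider the even polynomials $p$ in $w$ of degree at most $4n$, regarded as functions of $y$. Let $\|p\|$ be the Euclidean norm of the coefficients, and define
\begin{gather*}
\mathcal Lp(a,b)=\tfrac12p^\sharp(a)+\tfrac14p^\sharp(b+a)+\tfrac14p^\sharp(b-a),\\
E(p)=\max_X(\mathcal Lp-W_1)-\langle\mathcal Lp\rangle_I+\tfrac12\|p\|^2,
\end{gather*}
where $\langle\cdot\rangle_I$ is the uniform average on $I$. We have $E(p)\ge-\langle W_1\rangle_I+\frac12\|p\|^2$ and $E(0)=-\min_XW_1$. So $E$ has a minimizer $p_*$, and $\|p_*\|^2\le6\varepsilon$.

On $\Sigma$, the second derivative with respect to $y$ satisfies
\[
|p_*''|\le Cn^3\sqrt\varepsilon\,|1-w^2|=o(|1-w^2|).
\]
Also $\int p_*''\,dy=0$. Hence Lemma~\ref{Ladm} applies to $\Gamma_1+p_*''$, with unchanged mass. Together with the distant pair, it defines a symmetric RF distribution whose free energy is $W=W_1-\mathcal Lp_*$. All global minimizers of $W$ lie in $X$.

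Suppose that $W$ has at most $n/6$ minimizers, up to signs. At each of them, $\mathcal Lp$ involves $p$ at no more than six values of $|y|$. Call all these values $y_i$, and let
\[
g=\prod_i\big(w^2-w(y_i)^2\big)^2 .
\]
Then $g$ has degree at most $4n$, $\|g\|\le4^n$, and $\mathcal Lg=0$ at every minimizer of $W$. The one-sided derivative of a maximum over a compact set is the maximum of the derivatives over the maximizers \cite{Danskin}. So the first term of $E$ has zero derivative at $p_*$ in the direction $g$. Minimality of $p_*$ now gives
\begin{equation}
\langle\mathcal Lg\rangle_I\le\|p_*\|\,\|g\|\le4^n\sqrt{6\varepsilon}.
\label{small}
\end{equation}

On the other hand, $g\ge0$ on $\mathbb R$, so $\mathcal Lg\ge\frac14g(y)$ with $y=b+a+\theta$. On at least half of $I$, this $y$ is at distance at least $1/(4n)$ from every $y_i$. Since $y\ge1$ and $y,y_i\le C\beta$, we have there $|w(y)^2-w(y_i)^2|\ge e^{-C\beta}/n$. It follows that $\langle\mathcal Lg\rangle_I\ge e^{-C\beta n}$. This contradicts Eq.~(\ref{small}), because $\beta n=o(e^{\beta\rho})$. Thus more than $n/6$ phases coexist.

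It remains to identify them. In the SG construction with $J_0>0$, Eq.~(\ref{Phi0}) gives $\partial_a^2W\ge\kappa-o(1)>0$ on $X$. All minimizers therefore have $a=0$, as they do for $J_0=0$, and at most one of them is PM. In the mixed construction, the margin from Eq.~(\ref{gap}) survives the $o(1)$ perturbation, so every minimizer has $ab\ne0$.

Finally, let $\rho'$, $\rho$, $\omega$ and $L$ approach their upper limits. The resulting rate is $\lambda_0L_0=R(D)$ for SG phases. For mixed phases it is $R(D)/2$ or $R(D)/4$, according to the choice of $\Delta$. This completes the proofs of Theorems~\ref{T2} and \ref{T3}.

\begin{thebibliography}{00}
\bibitem{Aharony} A. Aharony, Phys. Rev. B {\bf 18}, 3318 (1978).
\bibitem{KKK} M. Kaufman, P. E. Klunzinger, A. Khurana, Phys. Rev. B {\bf 34}, 4766 (1986).
\bibitem{SCN} O. R. Salmon, N. Crokidakis, F. D. Nobre, arXiv:0812.2585 (2008).
\bibitem{bc} M. Blume, Phys. Rev. {\bf 141}, 517 (1966); H. W. Capel, Physica {\bf 32}, 966 (1966).
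\bibitem{KK} M. Kaufman, M. Kanner, Phys. Rev. B {\bf 42}, 2378 (1990).
\bibitem{MS} S. Mukherjee, Sumedha, arXiv:2203.05330 (2022).
\bibitem{vh1} J. L. van Hemmen, Phys. Rev. Lett. {\bf 49}, 409 (1982).
\bibitem{vh2} J. L. van Hemmen, A. C. D. van Enter, J. Canisius, Z. Phys. B {\bf 50}, 311 (1983).
\bibitem{AM} J. R. L. de Almeida, F. C. Brady Moreira, Z. Phys. B {\bf 63}, 365 (1986).
\bibitem{MBE} S. G. Magalhaes, I. C. Berger, R. Erichsen Jr., arXiv:1901.05775 (2019).
\bibitem{EN} R. S. Ellis, C. M. Newman, Z. Wahrsch. Verw. Gebiete {\bf 44}, 117 (1978).
\bibitem{EE} T. Eisele, R. S. Ellis, J. Stat. Phys. {\bf 52}, 161 (1988).
\bibitem{HT} D. Huybrechs, L. N. Trefethen, arXiv:2303.01967 (2023).
\bibitem{Israel} R. B. Israel, Commun. Math. Phys. {\bf 43}, 59 (1975).
\bibitem{DR} P. J. Davis, P. Rabinowitz, {\it Methods of Numerical Integration}, 2nd ed. (Academic Press, 1984).
\bibitem{Danskin} J. M. Danskin, {\it The Theory of Max-Min} (Springer, 1967).
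\end{thebibliography}

\end{document}
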